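\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.2in,8.5in},centering,letterpaper]{geometry}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\A{{\mathbb A}}
\def\SO{\mathrm{SO}}
\def\calf{\mathcal{F}}
\def\calr{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Which permutation groups are symmetry groups of links?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orientation preserving symmetries of an $n$--component link $L\subset S^3$ permute its components through a subgroup $\S(L)\subset \S_n$. Livingston showed that $\S(L)$ is never the alternating group $\A_n$ if $n\ge 6$. For every $n$, we characterize the subgroups that occur, in terms of symmetric groups and finite subgroups of $\SO(4)$. The characterization also accounts for the orientations of the components. The primitive groups that occur are the symmetric groups, the cyclic and dihedral groups of prime degree, $\A_4$, and $\A_5$ acting on six or ten points. In particular, no five-component link has $\S(L)=\A_5$. We also complete the realization of the subgroups of the Whitten group by two-component links.
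\end{abstract}

\maketitle

\section{Introduction}

By a {\it symmetry} of a link $L\subset S^3$ we mean an orientation preserving diffeomorphism of $S^3$ that carries $L$ to itself. If $L$ has $n$ components, its symmetries permute them through a group $\S(L)\subset\S_n$. Livingston~\cite{Liv} found the first subgroups that do not occur in this way, the alternating groups $\A_n$ with $n\ge6$, and asked whether $\A_5$ occurs. Our main result, Theorem~\ref{thm:main}, is a necessary and sufficient condition for an arbitrary subgroup of $\S_n$ to occur. The groups $\S(L)$ are exactly those assembled, by a signed version of the wreath product, from symmetric groups and from specified actions of finite subgroups of $\SO(4)$. The precise statement needs a page of definitions, so we begin with its consequences.

\smallskip
\noindent{\bf Theorem A.} {\it
\begin{enumerate}
\item A primitive subgroup of $\S_n$ equals $\S(L)$ for some link $L$ if and only if it is one of the following: $\S_n$; the cyclic or dihedral group, with $n$ prime; $\A_4$, with $n=4$; or $\A_5$, with $n=6$ or $n=10$. In particular, $\A_n\subset\S_n$ occurs if and only if $n\le4$.
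\item For $n\le 5$, the only subgroups of $\S_n$ that do not occur are $\A_5$ and the subgroups of order $20$ in $\S_5$.
\item The only nonabelian simple group that is abstractly isomorphic to some $\S(L)$ is $\A_5$.
\item At most $n^{O(n)}$ subgroups of $\S_n$ occur. Their proportion among all subgroups tends to zero.
\item The subgroup $\A_4\subset \S_5$ occurs for a split link, but not for any non-split link.
\end{enumerate}}
\smallskip

Parts (1) and (5) give negative answers to two questions from the last section of~\cite{Liv}.

The problem goes back to Fox and Whitten~\cite{Wh}, who allowed all diffeomorphisms of $(S^3,L)$ and recorded their effect on the orientations of $S^3$ and of the components. This gives the {\it intrinsic symmetry group} $\Sigma(L)$, a subgroup of
\[
\Gamma_n=\Z_2\oplus\overline\Gamma_n,\qquad\text{where }\ \overline\Gamma_n=(\Z_2)^n\rtimes\S_n.
\]
Theorem~\ref{thm:main} determines all the groups $\Sigma^+(L)=\Sigma(L)\cap\overline\Gamma_n$, as well as all subgroups of $\overline\Gamma_n$ of the form $\Sigma(L)$. For $n=2$ we also realize the five subgroups of $\Gamma_2$ listed as unknown in~\cite{Liv}. For $n\ge 3$ we do not classify the groups $\Sigma(L)$ that contain a mirror symmetry.

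\smallskip
\noindent{\bf Summary of proof.} The necessity of our condition is proved by extending the method of~\cite{Liv}. One finds an invariant piece $C$ of the JSJ--decomposition, reembeds it as a link exterior following Budney~\cite{Bud}, and linearizes its symmetries if it is hyperbolic. We add a description of the stabilizers of the boundary tori of $C$, and an induction over the remaining pieces. The orientations of components govern how symmetries of adjacent pieces fit together, so they must be tracked even if one cares only about $\S(L)$. Related restrictions for spatial graphs were obtained in~\cite{FNPT}.

For sufficiency, the main task is to build a hyperbolic link on whose oriented components a finite group $G\subset \SO(4)$ acts in a prescribed way, and which has no other symmetries. Paoluzzi and Porti~\cite{PP} showed that every finite group acting on $S^3$ is the symmetry group of a hyperbolic link; here the action on the components must be controlled as well. We assemble the link from the excellent tangles of Myers~\cite{My}, in the spirit of Ikeda's construction of symmetric spatial graphs~\cite{Ik}. Unwanted symmetries are removed by creating short geodesics, an idea of Kojima~\cite{Koj}. Satellite operations then produce the remaining groups.

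\smallskip
\noindent{\bf Outline.} Section~\ref{sec:setting} states the classification. Sections~\ref{sec:examples} and~\ref{sec:two} give examples. Necessity is proved in Sections~\ref{sec:jsj}--\ref{sec:seifert}, and sufficiency in Sections~\ref{sec:realize} and~\ref{sec:splice}. Theorem~A is deduced in Section~\ref{sec:primitive}, and Section~\ref{sec:questions} lists what remains open.

\smallskip
\noindent{\bf Notational comment.} We work in the smooth category. Knots count as non-split links. The dihedral group of order $2m$ is $D_m$.

\section{The general setting of signed groups}\label{sec:setting}

A {\it signed set} of degree $k\ge 1$ is a set $\Omega$ of $2k$ elements with a free involution $x\mapsto -x$. A {\it signed group} is a subgroup of the group $\mathrm{Aut}(\Omega)\cong\overline\Gamma_k$ of permutations that commute with the involution. We identify signed groups that correspond under an isomorphism of signed sets. The oriented components of a link form a signed set $\Omega(L)$, and $\Sigma^+(L)$ is a signed group on it. Its {\it underlying permutation group}, given by the action on the pairs $\{x,-x\}$, is $\S(L)$.

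A {\it rooted group} is a subgroup $P\subset \mathrm{Aut}(\Omega)\times\{\pm1\}$. We write $\chi$ for the projection to $\{\pm1\}$. A {\it rooted link} is a link $L\cup K$ with a distinguished component $K$, the root. If $L$ is nonempty, the symmetries that preserve $K$ define a rooted group on $\Omega(L)$, with $\chi$ recording their effect on the orientation of $K$.

\subsection{Basic groups}
A {\it Young subgroup} of $\S_k$ is the group of all permutations preserving each part of a partition of $\{1,\dots,k\}$.

\begin{definition}
A {\it fibered group} is a group $Y\times E$ acting on $\{1,\dots,k\}\times\{\pm1\}$, where $Y$ is a Young subgroup and $E$ is a subgroup of $\{\pm1\}$. Taking $\chi$ to be the projection to $E$ gives a {\it rooted fibered group}. The rooted fibered group with $k=1$ and $E=\{\pm1\}$ is denoted $I$.
\end{definition}

Let $G\subset\SO(4)$ be finite. The fixed set in $S^3$ of a nontrivial element of $G$ is empty or is a great circle, called an {\it axis} of $G$. Let $A$ be a $G$--invariant union of finitely many disjoint great circles, possibly empty. An involution in $G$ is {\it admissible} if it has an axis, that axis is not contained in $A$, and no other element of $G$ has the same axis. For $g\in G$, and for admissible involutions $s$ and $t$ (possibly equal), define signed sets with a left $G$--action by
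\[
\Omega_g=G/\langle g\rangle\times\{\pm1\},\qquad
\Omega_{s,t}=G/\langle st\rangle\quad\text{with}\quad -\big(h\langle st\rangle\big)=hs\langle st\rangle .
\]
The second makes sense because $\langle st\rangle$ has index two in $\langle s,t\rangle$.

\begin{definition}
Let $\calf$ be a finite list, repetitions allowed, of elements $g\in G$ and pairs $(s,t)$ of admissible involutions. The triple $(G,A,\calf)$ is a {\it model} in either of two cases.
\begin{itemize}
\item {\it Flexible}: $\calf$ is nonempty.
\item {\it Rigid}: $\calf$ is empty, every circle of $A$ is an axis of $G$, and $G$ is the entire stabilizer of $A$ in $\SO(4)$.
\end{itemize}
Let $\Omega$ be the disjoint union of $\Omega(A)$ and the sets $\Omega_g$ and $\Omega_{s,t}$ indexed by $\calf$. The image of $G$ in $\mathrm{Aut}(\Omega)$ is a {\it spherical group}. If the model is flexible and $Z\subset A$ is a $G$--invariant circle, then the action on $\Omega\setminus\Omega(Z)$ and on the orientation of $Z$ defines a {\it rooted spherical group}.
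\end{definition}

Fibered and spherical groups, rooted or not, are called {\it basic}. Their definition involves only linear algebra, and the finite subgroups of $\SO(4)$ are listed in~\cite{CS}.

\subsection{Substitution}
Let $Q$ be a signed group on a set written as $\{\pm x_1,\dots,\pm x_k\}$. Color the indices $1,\dots,k$ and choose a rooted group for each color; different colors may receive the same group. Let $P_i$, acting on $\Omega_i$, be the group chosen for the color of $i$.

\begin{definition}
The signed group $Q[P_1,\dots,P_k]$ consists of the permutations
\[
(i,\omega)\longmapsto(\rho(i),p_i\omega)
\]
of $\bigsqcup_i\{i\}\times\Omega_i$ for which $\rho\in\S_k$ preserves colors, $p_i\in P_i$, and some $q\in Q$ satisfies $qx_i=\chi(p_i)x_{\rho(i)}$ for all $i$. If $Q$ is rooted, we also record $\chi(q)$ and obtain a rooted group.
\end{definition}

The coloring and the representatives $x_i$ are part of the input, although the notation omits them. With a single color we have $Q[I,\dots,I]=Q$ and $I[P]=P$.

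\begin{definition}
The class $\calr$ is the smallest class of rooted groups that contains $I$, and that contains $Q[P_1,\dots,P_k]$ whenever $Q$ is a rooted basic group and all $P_i\in\calr$.
\end{definition}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $H$ be a signed group.
\begin{enumerate}
\item[(a)] $H=\Sigma^+(L)$ for a hyperbolic link $L$ if and only if $H$ is spherical.
\item[(b)] $H=\Sigma^+(L)$ for a non-split link $L$ if and only if $H=Q[P_1,\dots,P_k]$, with $Q$ an unrooted basic group and all $P_i\in\calr$.
\item[(c)] $H=\Sigma^+(L)$ for some link $L$ if and only if $H=\prod_j H_j\wr\S_{m_j}$, with each $H_j$ as in {\rm (b)}. Here the product acts on the disjoint union, over $j$, of $m_j$ copies of the signed set of $H_j$.
\end{enumerate}
In {\rm (b)} and {\rm (c)} the link can be chosen so that $\Sigma(L)=\Sigma^+(L)$. The groups $\S(L)$ are exactly the underlying permutation groups of the groups in {\rm (c)}.
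\end{theorem}

\section{Examples: small permutation groups}\label{sec:examples}

We first illustrate how Theorem~\ref{thm:main} produces links. By that theorem, the permutation groups that occur include all $\S_k$ and are closed under direct products acting on disjoint unions.

\begin{example}\label{ex:cyclic}
Take $A=\emptyset$ and let $\calf$ consist of elements of $G$. We see that every action of a finite subgroup of $\SO(4)$ with cyclic point stabilizers occurs. Subgroups of $\SO(3)\subset\SO(4)$ thus provide $\Z_n$ and $D_n$ on $n$ points, $(\Z_2)^2$ and $\A_4$ acting transitively on four points, and the intransitive groups $\langle(12)(34)\rangle$ and $\langle(123),(12)(45)\rangle$.

Up to conjugacy, every subgroup of $\S_n$ with $n\le5$ is a direct product of these groups and symmetric groups, except for $\A_5$ and the affine group of order $20$. (The case $n=4$ is stated in~\cite{Liv}, where an example of Dunfield realizes $\A_4$.)
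\end{example}

\begin{example}\label{ex:ico}
Let $G\cong\A_5$ be the icosahedral subgroup of $\SO(3)$ and let $A=\emptyset$. Every involution is admissible. A single pair $(s,t)$ generating $D_5$ or $D_3$ gives the primitive action of $\A_5$ on six or ten points.
\end{example}

\section{Two-component links}\label{sec:two}

This section is independent of the others, and includes mirror symmetries. Write elements of $\Gamma_1$ as $(\eta,\epsilon)$ and elements of $\Gamma_2$ as $(\eta,M)$, where $\eta$ is the effect on the orientation of $S^3$ and $M$ is a signed permutation matrix. Every subgroup of $\Gamma_1$ is $\Sigma(K)$ for a nontrivial knot $K$; see~\cite[Section 3]{Liv}.

Of the 27 conjugacy classes of subgroups of $\Gamma_2$, 21 are realized by non-split links in~\cite{CCMP}, and Budney~\cite{BudMO} realized $\Gamma_2$ itself. The other five, listed in~\cite[Section 4]{Liv}, are represented by
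\[
H_1=\{(1,M)\mid\det M=1\},\qquad H_2=\{(\det M,M)\},\qquad
H_V=\{(\eta,\mathrm{diag}(\epsilon_1,\epsilon_2))\mid(\eta,\epsilon_1)\in V\},
\]
where $V$ runs over the three subgroups of $\Gamma_1$ on which $\eta$ is nontrivial.

\begin{theorem}
Every subgroup of $\Gamma_2$ is $\Sigma(L)$ for a non-split link $L$.
\end{theorem}

\begin{proof}
Consider a diffeomorphism of the Borromean rings that acts by $(\eta,M)$ on $S^3$ and the first two components, and by $\epsilon_3$ on the third. The triple linking number is nonzero and alternating, changes sign when a component is reversed, and does not depend on the orientation of $S^3$. Hence $\epsilon_3=\det M$. All sixteen pairs $(\eta,M)$ occur. Those with $M$ diagonal come from the coordinate reflections of three mutually perpendicular ellipses, and a half-turn of the usual diagram exchanges two components.

Let $B(K)$ be the Bing double of a nontrivial knot $K$. Its exterior is obtained by gluing the exterior of $K$ to the third boundary torus of the Borromean exterior, with meridian and longitude exchanged. It is irreducible, and the Borromean exterior is the JSJ piece that contains its boundary. Thus every diffeomorphism of $(S^3,B(K))$ is isotopic to one glued from diffeomorphisms of the two parts. Such a pair can be glued exactly when the two maps agree on the homology of the torus. Since $(\eta,\epsilon)\in\Sigma(K)$ acts on the meridian of $K$ by $\eta\epsilon$, we get
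\[
\Sigma(B(K))=\{(\eta,M)\mid(\eta,\eta\det M)\in\Sigma(K)\}.
\]
This is $H_1$ if $\Sigma(K)$ is trivial, $H_2$ if $\Sigma(K)=\{(\pm1,1)\}$, and $\Gamma_2$ if $K$ is the figure eight knot $4_1$.

Finally, let $K$ be nontrivial with $\Sigma(K)=V$, and let $L$ be the connected sum of $B(4_1)$ with $K$ along the first component. This link is non-split. Its components are $K$ and an unknot, so $\Sigma(L)\subset H_V$. Equality holds because $\Sigma(B(4_1))=\Gamma_2$ and connected sum is well defined on oriented types.
\end{proof}

\section{Torus decompositions and reembeddings}\label{sec:jsj}

The exterior of a non-split link $L$ is cut into hyperbolic and Seifert fibered pieces by a minimal family of incompressible tori, unique up to isotopy. The dual graph of this JSJ--decomposition is a tree; see~\cite{Bud}. A finite tree has a vertex or an edge that is invariant under all automorphisms. Let the {\it core} $C$ be the corresponding piece, or a product neighborhood of the corresponding torus. Every symmetry of $L$ is isotopic to one that preserves $C$. For a rooted link, we let the core be the piece adjacent to the root, and the same holds for symmetries that preserve the root.

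\subsection{Companions and branches}
More generally, let $C\subset S^3\setminus L$ be a compact connected $3$--manifold bounded by tori $T_i$. Let $W_i$ be the side of $T_i$ that does not contain $C$. Let $m_i$ and $l_i$ be the slopes on $T_i$ that are null-homologous in $W_i$ and in the other side, respectively. They form a basis of $H_1(T_i)$. We use the following from~\cite[Section 2]{Bud}.

\begin{quote}
Filling $C$ along the slopes $m_i$ gives $S^3$. The cores of the filling tori form a link $\Lambda$ with meridians $m_i$ and longitudes $l_i$. The components of $\Lambda$ for which $W_i$ is not a solid torus form an unlink.
\end{quote}

We call $\Lambda$ the {\it companion} of $C$. Likewise, filling $W_i$ along $l_i$ gives $S^3$. In it, $L\cap W_i$ and the core of the filling torus form a rooted link $R_i$, the {\it branch} at $T_i$, whose root is that core. An orientation of the $i$th component of $\Lambda$ orients $m_i$, and therefore orients the root of $R_i$. If $W_i$ is a tubular neighborhood of a component of $L$, then $R_i$ is the Hopf link, with rooted group $I$.

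Call the $i$th component of $\Lambda$ {\it visible} if $W_i$ meets $L$, and {\it hidden} otherwise. Number the visible components $1,\dots,k$. If $C$ is the core, then a hidden $W_i$ has incompressible boundary, so the hidden components form an unlink.

Let $Q^*\subset\Sigma^+(\Lambda)$ consist of the elements that carry each oriented hidden component to an oriented hidden component whose branch is the same oriented knot. Let $Q(C)$ be the signed group that $Q^*$ induces on the visible components.

There is a rooted version, in which one of the $W_i$ is a tubular neighborhood of the root. The corresponding component is taken as the root of $\Lambda$ and is counted as neither visible nor hidden. Elements of $Q^*$ are required to preserve it, and $Q(C)$ is a rooted group.

\begin{lemma}\label{lem:formula}
In both the unrooted and the rooted case, the symmetries that preserve $C$ induce the group $Q(C)[P_1,\dots,P_k]$. Here $P_i$ is the rooted group of $R_i$, and two indices have the same color exactly when their branches are equivalent rooted links.
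\end{lemma}

\begin{proof}
Identify each visible branch with a fixed representative of its equivalence class, and orient the root of each representative. This determines orientations $x_i$ of the visible components.

A symmetry that preserves $C$ permutes the $W_i$, say by $\rho$, and carries $(m_i,l_i)$ to $\pm(m_{\rho(i)},l_{\rho(i)})$. It therefore induces a symmetry of $\Lambda$ and equivalences $R_i\to R_{\rho(i)}$, with matching signs on each torus. Conversely, a symmetry of $\Lambda$ and equivalences of branches with matching signs agree on the homology of each $T_i$. They are then isotopic on $T_i$ and can be glued.

At the hidden tori, suitable equivalences exist exactly when the element $q\in\Sigma^+(\Lambda)$ lies in $Q^*$. At the visible tori, the equivalences give elements $p_i\in P_i$, and the matching condition is $qx_i=\chi(p_i)x_{\rho(i)}$.
\end{proof}

\subsection{Split links}
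A link is uniquely a split union of non-split sublinks. A symmetry permutes these by equivalences, and every such system of equivalences is induced by a symmetry. So if $L$ is the split union of $m_j$ copies of $L_j$, where the $L_j$ are inequivalent and non-split, then
\begin{equation}\label{eq:split}
\Sigma^+(L)=\prod_j\Sigma^+(L_j)\wr\S_{m_j}.
\end{equation}

\section{The case of a hyperbolic core}\label{sec:hyperbolic}

\subsection{Finite group actions}
We use the following results on smooth, orientation preserving actions of finite groups.

\begin{enumerate}
\item[(F1)] An action on $S^3$ is smoothly conjugate to an orthogonal action~\cite{BLP,DL}. Smoothly conjugate orthogonal actions are linearly conjugate~\cite{dR}.
\item[(F2)] An action on the exterior of a hyperbolic link preserves a complete hyperbolic metric on the interior~\cite{BLP}.
\item[(F3)] For an action on a compact orientable $3$--manifold with compressible boundary, there is a compressing disk $D$ that is {\it equivariant}: each translate of $D$ equals $D$ or is disjoint from it~\cite{MY}.
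\item[(F4)] For an action on the exterior of a non-split link, the JSJ tori can be isotoped to form an invariant family~\cite{MS}.
\end{enumerate}

Let $\Lambda$ be hyperbolic. By Mostow--Prasad rigidity, a diffeomorphism of $(S^3,\Lambda)$ is homotopic on the complement to a unique isometry. These isometries form a finite group and preserve meridians. Their action on the exterior therefore extends over the solid tori, uniquely up to conjugacy. Together with (F2), this shows that every finite group of symmetries of $\Lambda$ lies in a {\it full} group, meaning a finite group that contains exactly one symmetry from each homotopy class.

\begin{lemma}\label{lem:orbits}
Let $V$ be a link invariant under a finite group $G\subset\SO(4)$, and let $A$ be the union of the components that are axes of $G$. Then $\Omega(V\setminus A)$ is a disjoint union of sets $\Omega_g$ and $\Omega_{s,t}$, with $s$ and $t$ admissible. The stabilizer of any component of $V$ has an abelian subgroup of index at most two.
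\end{lemma}

\begin{proof}
The stabilizer of a component $K\not\subset A$ acts faithfully on the circle $K$. If it preserves the orientation of $K$, it is a cyclic group $\langle g\rangle$, and the orbit of $K$ contributes $\Omega_g$. Otherwise it is generated by reflections $s,t$ of $K$, with $st$ generating the rotations, and the orbit contributes $\Omega_{s,t}$.

In the second case $s$ fixes a point $p\in K$. Its axis meets $K$ and so is not in $A$. Any element that fixes $p$ preserves $K$, and thus equals $1$ or $s$. Hence $s$ is admissible, and similarly so is $t$.

For the last statement it remains to consider a great circle. The stabilizer of an oriented great circle lies in $\SO(2)\times\SO(2)$.
\end{proof}

\begin{lemma}\label{lem:disk}
Let $A$ be a union of disjoint axes of a finite group $G\subset\SO(4)$, and let $D$ be an equivariant disk with $\partial D\cap A=\emptyset$. Then $D\cap A$ is empty or is a single transverse point.
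\end{lemma}

\begin{proof}
Identify $D$ with a round disk on which its stabilizer acts linearly. Let $p\in D\cap A$, and let $r\in G$ have as its axis the circle of $A$ through $p$. Then $r$ preserves $D$ and has no fixed point on $\partial D$. So $r$ acts on $D$ as a nontrivial rotation, $p$ is the center, and the axis is transverse to $D$.
\end{proof}

\subsection{The unrooted case}

\begin{theorem}\label{thm:hyp}
If the core $C$ of a non-split link is hyperbolic, then $Q(C)$ is spherical.
\end{theorem}

\begin{proof}
By (F1) we may assume that a full group of symmetries of the companion $\Lambda$ lies in $\SO(4)$. Let $G$ be the preimage of $Q^*$ in this group, and let $V$ be the visible sublink. If some component of $V$ is not an axis of $G$, then Lemma~\ref{lem:orbits} gives a flexible model for $Q(C)$.

Suppose that all components of $V$ are axes of $G$. If there were hidden components, they would form an invariant unlink, whose exterior has an equivariant compressing disk by (F3). By Lemma~\ref{lem:disk}, this disk meets $V$ at most once. It gives a compressing disk for $\partial C$, or an incompressible annulus joining two different components of $\partial C$. Both are impossible, since $C$ is hyperbolic.

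Thus $V=\Lambda$ and $G$ is full. The stabilizer of $\Lambda$ in $\SO(4)$ is a compact Lie group whose finite subgroups have order at most $|G|$. It therefore equals $G$, and $(G,\Lambda,\emptyset)$ is a rigid model.
\end{proof}

\subsection{The rooted case}
The root of the companion may be knotted. The next proof replaces it by a great circle, which is what allows satellite operations to be used in Section~\ref{sec:splice}.

\begin{theorem}\label{thm:hyproot}
Suppose that a non-split rooted link with at least two components has a hyperbolic core $C$. Then $Q(C)$ is a rooted basic group.
\end{theorem}

\begin{proof}
As before, $Q(C)$ is induced by a finite group $G\subset\SO(4)$ that preserves the root $K$ and the visible sublink $V$.

Suppose first that $K$ is an axis of $G$. If some component of $V$ is not an axis, then Lemma~\ref{lem:orbits}, applied to $V\cup K$, gives a flexible model with $Z=K$. Otherwise, each component of $V$ is the axis of some $r\in G$. The plane of $K$ is $r$--invariant and contains no nonzero fixed vector, so it is orthogonal to the fixed plane of $r$. Thus $V$ is the single circle $K^\perp$. Then $Q(C)$ is $I$ or is trivial, and both are fibered.

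Now suppose that $K$ is not an axis. Then $G$ acts faithfully on $K$. The subgroup $G_0$ that preserves the orientation of $K$ is cyclic, generated by an element $g$ of order $m$. Either $G=G_0$, or $G=\langle g,u\rangle$ with $u$ an involution that inverts $g$. Every element outside $G_0$ has a fixed point on $K$.

We claim that each orbit of components of $V$ has signed set $\Omega_h$ or $\Omega_{s,t}$, for some element $h$ or some involutions $s,t$, not necessarily admissible. By Lemma~\ref{lem:orbits} we need only consider a component $\alpha$ that is an axis. The stabilizer of $\alpha$ as an oriented circle is an abelian subgroup of a cyclic or dihedral group, so it is cyclic or is $(\Z_2)^2$. In the second case it contains $-1\in\SO(4)$ and the half-turn about $\alpha$. Neither has a fixed point on $K$, so both lie in the cyclic group $G_0$, which is impossible. The stabilizer is therefore a cyclic group $\langle h\rangle$. An element of $\SO(4)$ that reverses $\alpha$ acts as a reflection on the plane of $\alpha$ and on its orthogonal complement, so it is an involution. If $G$ contains such an element $s$, the signed set is $\Omega_{s,sh}$; if not, it is $\Omega_h$. This proves the claim.

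We now embed $G$ in $\SO(4)$ in a new way. Let $g$ act on $\mathbb C^2$ by $(z,w)\mapsto(\zeta z,\zeta^2w)$, where $\zeta=e^{2\pi i/m}$, and let $u$ act by complex conjugation. Then $G$ acts faithfully on the circle $Z=\{w=0\}$, with the same effect on its orientation as on that of $K$. Put $A=Z$.

An involution outside $G_0$ reflects $Z$, and is the only nontrivial element fixing either of its fixed points on $Z$. If $m$ is even, the remaining involution $g^{m/2}$ is the only element with axis $\{z=0\}$. So every involution is admissible, and the claim shows that $Q(C)$ is a rooted spherical group.
\end{proof}

\section{The case of a Seifert fibered core}\label{sec:seifert}

Burde and Murasugi~\cite{BM} classified the links with Seifert fibered exterior; see also~\cite[Section 3]{Bud}. Such a link is either a {\it keychain}, consisting of an unknot and some of its meridians, or a union of orbits of a circle action $v\cdot(z,w)=(v^pz,v^qw)$, with $p$ and $q$ nonzero and coprime.

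\begin{lemma}\label{lem:seifert}
A link $\Lambda$ with Seifert fibered exterior can be oriented so that all its nonzero linking numbers have the same sign. With this orientation, $\Sigma^+(\Lambda)=Y\times\{\pm1\}$ for a Young subgroup $Y$.
\end{lemma}

\begin{proof}
Orient orbits by the circle action, and orient the meridians of a keychain positively. The nonzero linking numbers then have one sign, and any two components are joined by a chain of components with nonzero successive linking numbers. So a symmetry preserves all the orientations or reverses all of them.

Regular orbits can be permuted arbitrarily by an isotopy of the orbit space. The meridians of a keychain can be permuted by passing one through another. All orientations can be reversed without permuting components. For orbits, choose them to pass through real points and apply complex conjugation. For a keychain, turn it over and then restore the order of the meridians. Hence $\Sigma^+(\Lambda)=Y\times\{\pm1\}$, where $Y$ contains all permutations of the regular orbits or meridians.

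With at most two components, every permutation group is a Young subgroup. With three or more, linking numbers show that each remaining component is fixed by $Y$. This is clear for a keychain. For orbits, the absolute linking number is $|pq|$ for two regular orbits, $|pq|/a$ for a regular orbit and an exceptional orbit of multiplicity $a$, and $1$ for two exceptional orbits.
\end{proof}

\begin{theorem}\label{thm:seifert}
If the core $C$ is Seifert fibered, then $Q(C)$ is a fibered group, rooted if the link is rooted.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:seifert} to the companion. Whether $(\rho,\epsilon)\in Y\times\{\pm1\}$ lies in $Q^*$ depends only on $\epsilon$ and on the restriction of $\rho$ to the components that are not visible. Hence $Q(C)=Y'\times E$, where $Y'$ consists of the elements of $Y$ supported on the visible components and $E$ is the group of signs that occur in $Q^*$. In the rooted case, $\chi=\epsilon$.
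\end{proof}

\subsection{Proof of necessity in Theorem~\ref{thm:main}}
Part (a) is Theorem~\ref{thm:hyp}, with $C$ the whole exterior.

We next show that the group of a non-split rooted link with at least two components lies in $\calr$, by induction on the number of JSJ pieces. By Lemma~\ref{lem:formula} the group is $Q(C)[P_1,\dots,P_k]$. The group $Q(C)$ is rooted basic by Theorems~\ref{thm:hyproot} and~\ref{thm:seifert}. Each visible branch is either a Hopf link, with group $I$, or a non-split rooted link with fewer JSJ pieces. This completes the induction.

Part (b) now follows from Lemma~\ref{lem:formula} and Theorems~\ref{thm:hyp} and~\ref{thm:seifert}. Part (c) follows from~\eqref{eq:split}. \qed

\section{Hyperbolic links with prescribed symmetry}\label{sec:realize}

In this section we realize every spherical group, completing the proof of Theorem~\ref{thm:main}(a).

\subsection{Excellent tangles}
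A compact connected orientable $3$--manifold with nonempty boundary is {\it excellent} if it is irreducible and boundary irreducible, it is not a ball, and each properly embedded incompressible surface of Euler characteristic zero is boundary parallel. By Thurston's hyperbolization theorem, this is equivalent to having a finite volume hyperbolic structure with the boundary tori as cusps and the rest of the boundary geodesic. In particular, excellence passes to connected finite covers. A proper $1$--manifold is called excellent if its exterior is. Myers proved the following~\cite[Theorem 1.1 and Lemma 2.1]{My}.

\begin{enumerate}
\item[(M1)] In a compact connected orientable $3$--manifold, a nonempty proper $1$--manifold that meets each boundary sphere at least twice is homotopic, relative to its endpoints, to an excellent one.
\item[(M2)] Suppose that a compact connected $3$--manifold is cut into excellent pieces by a proper two-sided surface whose components have negative Euler characteristic. If the copies of the surface, and their complements in the boundaries of the pieces, are incompressible in the pieces, then the manifold is excellent.
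\end{enumerate}

\begin{lemma}\label{lem:glue}
Let $\theta$ be a proper $1$--manifold in a compact connected orientable $3$--manifold $M$. Let $F$ be a proper two-sided surface, transverse to $\theta$, with $\partial F\cap\theta=\emptyset$. Suppose that $\theta$ is excellent in each piece of $M$ cut along $F$, that each component of $F$ meets $\theta$ at least three times, and that no component of $\partial M\setminus(F\cup\theta)$ has positive Euler characteristic. Then $\theta$ is excellent in $M$.
\end{lemma}

\begin{proof}
Cut the exterior of $\theta$ along the punctured surface $F$, whose components have negative Euler characteristic. The copies of its boundary curves divide the boundaries of the pieces into regions, none of which is a disk. These curves are therefore essential in those boundaries. Since the pieces are boundary irreducible, all the regions are incompressible, and (M2) applies.
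\end{proof}

\subsection{Flexible models}

\begin{theorem}\label{thm:flexible}
Let $(G,A,\calf)$ be a flexible model with signed set $\Omega$. There is a $G$--invariant hyperbolic link $\Lambda\supset A$ with the following properties.
\begin{enumerate}
\item The identity of $\Omega(A)$ extends to a $G$--equivariant isomorphism $\Omega(\Lambda)\cong\Omega$.
\item Every diffeomorphism of $(S^3,\Lambda)$ preserves the orientation of $S^3$ and acts on $\Omega(\Lambda)$ as an element of $G$.
\end{enumerate}
Infinitely many distinct exteriors arise from such links.
\end{theorem}

\begin{proof}
{\it Step 1: a tangle near the axes.} Let $\Delta$ be the union of $A$ and all axes of $G$. (If $\Delta$ is empty, this step is vacuous.) For each pair $(s,t)$ in $\calf$, choose a point on the axis of $s$ and a point on the axis of $t$. Choose all of these points in different orbits, each on only one circle of $\Delta$. By admissibility they are not on $A$, and their stabilizers are $\langle s\rangle$ and $\langle t\rangle$. Call them and their translates {\it crossing points}.

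Make $\Delta$ an invariant simplicial graph with the crossing points among its vertices, and let $N$ be an invariant regular neighborhood of $\Delta$. An invariant family of transverse disks, one for each edge, cuts $N$ into balls $B_p$, one for each vertex $p$. Identify $B_p$ with a round ball centered at $p$, so that the stabilizer $G_p$ acts linearly, $\Delta\cap B_p$ is a union of diameters, and the transverse disks are small caps.

In each $B_p$ choose finitely many planes through $p$ whose union contains $\Delta\cap B_p$, so that the whole system is $G$--invariant. At a crossing point use a single plane. If $p\in A$, then $G_p$ preserves the diameter $A\cap B_p$; here use at least two planes, all containing that diameter. Let $N'$ be $N$ with a thin invariant open tubular neighborhood of $A$ removed. The disks and planes cut $N'$ into balls, which we call {\it chambers}. Each chamber has a face on $\partial N$, because the caps are small. The faces that lie in the planes are called {\it walls}. An element preserving a chamber preserves an open convex cone disjoint from $\Delta$, and fixes a point of that cone by averaging. So $G$ permutes the chambers freely.

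Choose a finite invariant set of {\it marked points} in the interior of $N'$, each lying in exactly two chambers. The set is to contain the crossing points, no other point of $\Delta$, and at least three points on every wall and every transverse disk. In one chamber from each orbit, join the marked points on its boundary to $\partial N$ by disjoint proper arcs. Use (M1) to make their union excellent in that chamber. The translates of these arcs fit together into an invariant $1$--manifold $\theta\subset N'$. It consists of one arc through each marked point, with both ends on $\partial N$. The arc through a crossing point is reversed by the stabilizer of that point. The other arcs miss $\Delta$ and are permuted freely.

We claim that $\theta$ is excellent in each component of $N'$. If $p\notin A$, cut $B_p$ along the planes one at a time. Each cut divides a convex ball into two, along a disk that is a union of walls. Both halves of the boundary of that ball contain endpoints of $\theta$ on $\partial N$. Applying Lemma~\ref{lem:glue} to the cuts in reverse order shows that $\theta$ is excellent in $B_p$. If $p\in A$, then $B_p\cap N'$ is a solid torus and the walls are meridian disks, so one application of the lemma gives the same conclusion. A further application, along the transverse disks intersected with $N'$, proves the claim.

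\smallskip
{\it Step 2: closing up the tangle.} The closure $X$ of $S^3\setminus N$ is connected, and $G$ acts freely on it. Choose a ball in its interior that is disjoint from its translates. In that ball place a hyperbolic knot $J$ whose complement has no nontrivial isometry, such as $9_{32}$~\cite{HW}. Let $c$ and $c'$ be parallel copies of $J$ with linking number one, bounding an annulus in the ball. Let $O$ be the union of the translates of $c\cup c'$, and let $X_0$ be the exterior of $O$ in $X$. Since $X_0$ is connected, the covering $X_0\to X_0/G$ gives a surjection $\pi_1(X_0/G)\to G$.

Add disjoint arcs and circles in $X_0/G$ to $\theta/G$ so as to form one circle for each entry $g$ of $\calf$ and one arc for each entry $(s,t)$. The arc for $(s,t)$ is to join the images of the two crossing points chosen for that entry. All arcs of $\theta/G$ that do not come from crossing points are incorporated into the curve for the first entry. This is where we use that $\calf$ is nonempty.

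Every curve passes through $X_0/G$, where it can be modified by any loop. We can therefore arrange that the circle for $g$ has monodromy $g$, and that the arc for $(s,t)$ lifts to a path joining its two chosen crossing points. No boundary component of $X_0/G$ is a sphere. By (M1) we can make the part lying in $X_0/G$ excellent without affecting these properties. Its preimage is then excellent in $X_0$.

Let $\Lambda_0$ be the union of $A$ and the preimages of all these curves. The circle for $g$ lifts to an orbit of components with signed set $\Omega_g$. For $(s,t)$, the translates of the lifted path under $\langle s,t\rangle$ join end to end to form a component. Its stabilizer is $\langle s,t\rangle$, and both $s$ and $t$ reverse it, so its orbit has signed set $\Omega_{s,t}$. Thus $\Lambda_0$ satisfies (1). Lemma~\ref{lem:glue}, applied along $\partial N$ in the exterior of $A\cup O$, shows that $\Lambda_0\cup O$ is hyperbolic.

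\smallskip
{\it Step 3: removing other symmetries.} Let $\tau$ be the $G$--equivariant diffeomorphism of the exterior of $O$ given by a Dehn twist along the annulus between $c$ and $c'$, and along each of its translates. Put $\Lambda_j=\tau^j(\Lambda_0)$. This link is $G$--invariant, contains $A$, and satisfies (1). Its exterior is obtained from that of $\Lambda_0\cup O$ by filling each component of $O$ along a slope $\mu\pm j\lambda$, where $\mu$ is the meridian and $\lambda$ is the slope of the annulus.

By Thurston's Dehn filling theorem~\cite{Th}, $\Lambda_j$ is hyperbolic for large $j$. Moreover, the components of $O$ are geodesics whose lengths tend to zero, while the lengths of all other primitive closed geodesics stay bounded below. In particular, infinitely many exteriors occur. Let $\Lambda=\Lambda_j$ with $j$ large.

Let $f$ be any diffeomorphism of $(S^3,\Lambda)$, and let $h$ be the corresponding isometry, extended from the exterior to a finite order diffeomorphism of $S^3$. Then $h$ preserves $O$. All components of $O$ have the chiral knot type $J$, so $h$ and $f$ preserve orientation. Linking numbers show that $h$ permutes the translates of the pair $c\cup c'$. The isometry homotopic to an element of $G$ permutes the geodesics of $O$ as that element does. So after composing $f$ with an element of $G$, we may assume that $h$ preserves $c\cup c'$.

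The exterior of $c\cup c'$ has just one hyperbolic JSJ piece, the exterior of $J$. By (F4), $h$ preserves a copy of this piece. By (F2) and the choice of $J$, it is the identity there. A finite order diffeomorphism of $S^3$ that is the identity on an open set is the identity. This proves (2).
\end{proof}

\subsection{Rigid models}

\begin{theorem}\label{thm:rigid}
If $(G,A,\emptyset)$ is a rigid model, then $A$ is a hyperbolic link and $G$ is a full group of symmetries of $A$.
\end{theorem}

\begin{proof}
An oriented great circle $\alpha_i$ determines a unit bivector $\omega_i\in\bigwedge^2\R^4$. Two disjoint great circles have linking number $\pm1$, given by the sign of $\omega_i\wedge\omega_j$. In particular, $A$ is non-split.

Suppose that its exterior is Seifert fibered. Orient $A$ as in Lemma~\ref{lem:seifert}, and let $\omega=\sum\omega_i$. Then $\omega\neq0$, since either $\omega=\omega_1$ or $\omega\wedge\omega_1\ne0$. An element $r_i\in G$ with axis $\alpha_i$ preserves the orientation of $\alpha_i$, and hence that of $A$. So it fixes $\omega$. Identify $\bigwedge^2\R^4$ with the Lie algebra of $\SO(4)$. The one-parameter group generated by $\omega$ commutes with every $r_i$, so it preserves every $\alpha_i$. This contradicts the finiteness of the stabilizer of $A$.

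Suppose next that there are JSJ tori. Fix a circle $\alpha\subset A$. Each hemisphere bounded by $\alpha$ meets every other circle of $A$ once, transversely, so these hemispheres fiber the exterior; see~\cite{Wa}. A JSJ torus can be isotoped to be transverse to the fibers~\cite[Theorem 4]{ThN}. It is then swept out by a curve in the fiber, which encloses at least two punctures because the torus is essential. So the side of each JSJ torus away from $\alpha$ is a solid torus containing at least two circles of $A$.

Make the JSJ tori $G$--invariant using (F4), and let $W$ be an innermost such solid torus. An element of $G$ whose axis is a circle of $A\cap W$ preserves the JSJ piece adjacent to that circle, and so preserves $W$. Thus the circles of $A\cap W$ are axes of the stabilizer of $W$. By (F3), $W$ has a meridian disk that is equivariant for this stabilizer. Each circle of $A\cap W$ links $\alpha$, so it meets the disk. This contradicts Lemma~\ref{lem:disk}. Hence $A$ is hyperbolic.

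Let $\widehat G\supset G$ be a full group. By (F1) there is a diffeomorphism $\phi$ of $S^3$ with $\phi\widehat G\phi^{-1}\subset\SO(4)$. By the second part of (F1), after composing $\phi$ with an orthogonal map we may assume that it commutes with every element of $G$. Then $\phi$ preserves each axis of $G$, so $\phi(A)=A$. Hence $\phi\widehat G\phi^{-1}$ lies in the stabilizer of $A$ in $\SO(4)$, which is $G$. So $\widehat G=G$.
\end{proof}

\section{Satellite constructions}\label{sec:splice}

Call a signed group {\it realizable} if it is the group of a non-split link other than the unknot. Call a rooted group realizable if it is the group of a non-split rooted link whose root is unknotted. By Theorems~\ref{thm:flexible} and~\ref{thm:rigid}, all spherical and rooted spherical groups are realizable.

Let $s$ be complex conjugation on $\mathbb C^2$ and let $Z=\{w=0\}$. Apply Theorem~\ref{thm:flexible} to the model with $G=\langle s\rangle$, $A=Z$, and the single entry $(s,s)$. We obtain hyperbolic two-component links, with infinitely many exteriors, which we call {\it markers}. A marker has unknotted root $Z$ and rooted group $I$. All of its diffeomorphisms preserve the root and the orientation of $S^3$.

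\begin{theorem}\label{thm:splice}
If $Q$ (rooted or not) and $P_1,\dots,P_k$ are realizable, then so is $Q[P_1,\dots,P_k]$. It is realized by links with infinitely many exteriors, none having an orientation reversing diffeomorphism of $(S^3,L)$.
\end{theorem}

\begin{proof}
Let $\Lambda$ realize $Q$, with oriented components $x_1,\dots,x_k$ and possibly a root. For each color choose a rooted link realizing its group, and a marker. Write $R_i$ and $\Theta_i$ for those belonging to the color of $i$. Choose the markers so that the exteriors for different colors are not diffeomorphic to one another, or to any JSJ piece of $\Lambda$ or of any $R_i$.

The exterior of an unknotted root is a solid torus. Replace a neighborhood of the non-root component of $\Theta_i$ by the exterior of the root of $R_i$, exchanging meridian and longitude. This gives a rooted link $R_i'$ with unknotted root. We take $R_i'$, and an orientation of its root, to depend only on the color of $i$. In the same way, replace a neighborhood of $x_i$ by the exterior of the root of $R_i'$, matching orientations as in Section~\ref{sec:jsj}. The result is a link $L\subset S^3$. If $\Lambda$ has a root, that root is unchanged and so is still unknotted.

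The exterior of $L$ is a union of irreducible manifolds along incompressible tori, so $L$ is non-split. Its JSJ pieces are the marker exteriors together with the pieces of $\Lambda$ and the $R_i$, omitting copies of $T^2\times[0,1]$. After an isotopy, any diffeomorphism of $(S^3,L)$ permutes the marker exteriors and preserves their colors. It induces diffeomorphisms of their companions, which are the markers. It therefore preserves orientation and permutes the tori around the roots of the markers. Hence it preserves the exterior of $\Lambda$, up to isotopy.

For the same reason, an equivalence $R_i'\to R_j'$ carries marker to marker. So branches of different colors are inequivalent, and Lemma~\ref{lem:formula} shows that $R_i'$ has group $I[P_i]=P_i$. Applying that lemma to the exterior of $\Lambda$ shows that $L$ has group $Q[P_1,\dots,P_k]$. Varying the markers gives infinitely many exteriors.
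\end{proof}

\subsection{Proof of sufficiency in Theorem~\ref{thm:main}}
Part (a) was completed in Section~\ref{sec:realize}. The fibered group $\S_k\times\{\pm1\}$ is realized by $k$ Hopf fibers if $k\ge2$, and by the trefoil if $k=1$. Its rooted version is realized by $k+1$ Hopf fibers. Any fibered group $Y\times E$ is obtained from these by substitution. Use coherent orientations, and take the orbits of $Y$ as colors. If $E=\{\pm1\}$, let all $P_i=I$. If $E$ is trivial, let all $P_i$ be the trivial rooted group of degree one, which is rooted spherical with $G=1$.

Thus all basic groups are realizable. By Theorem~\ref{thm:splice} and induction, so are all groups in $\calr$ and all groups in (b), and the latter are realized with $\Sigma(L)=\Sigma^+(L)$. For (c), realize the $H_j$ by such links $L_j$ with pairwise distinct exteriors, and apply~\eqref{eq:split}. A diffeomorphism of the split union carries each copy of $L_j$ to a copy of $L_j$, so it too preserves orientation. \qed

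\section{Primitive groups and simple groups}\label{sec:primitive}

Call a permutation group {\it orthogonal} if it is the group by which a finite $G\subset\SO(4)$ permutes the components of some $G$--invariant link.

\begin{lemma}\label{lem:top}
If $\S(L)$ is nontrivial, then it transitively permutes a family of $d\ge2$ disjoint nonempty sets of components, acting on the family as $\S_d$ or as an orthogonal group. The same holds for a nontrivial underlying permutation group of a member of $\calr$, and in that case $G$ can be taken to preserve a great circle.
\end{lemma}

\begin{proof}
If some $m_j\ge2$ in~\eqref{eq:split}, use the copies of $L_j$. Otherwise, pass to a factor that acts nontrivially. It now suffices to consider $H=Q[P_1,\dots,P_k]$, where the $P_i$ lie in $\calr$, and $Q$ is a basic group or the kernel of $\chi$ in a rooted basic group. We use induction on the number of substitutions. Let $T\subset\S_k$ be the group of permutations $\rho$ that occur in $H$.

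If $T$ is trivial, then $H$ acts on each $\Omega_i$ as $P_i$ or as the kernel of $\chi$ in $P_i$, and induction applies. If $T$ is nontrivial and $Q$ comes from a model, then $T$ is induced by a subgroup of $G$. Its action on a nontrivial orbit is orthogonal, by Section~\ref{sec:realize}.

Suppose that $T$ is nontrivial and $Q=Y\times E$. Write $x_i=(i,e_i)$. An element $(\rho,1)\in Q$ occurs in $H$ exactly when $\rho$ preserves colors and $e_{\rho(i)}=e_i$ whenever $\chi(P_i)$ is trivial. These $\rho$ form a Young subgroup $Y'$ of index at most two in $T$. A nontrivial orbit of $T$ is thus either an orbit of $Y'$, on which $T$ acts as the symmetric group, or a union of two orbits of $Y'$, which $T$ permutes as $\S_2$.
\end{proof}

\begin{theorem}\label{thm:prim}
A primitive orthogonal group $H$ of degree $n\ge5$ is cyclic or dihedral of prime degree, or is $\A_5$ with $n=6$ or $n=10$.
\end{theorem}

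\begin{proof}
By Lemma~\ref{lem:orbits}, a point stabilizer in $H$ has an abelian subgroup of index at most two. In particular, it does not contain $\A_4$.

Every nontrivial normal subgroup of $H$ is transitive. So if $H$ has nontrivial center, it is cyclic of prime order. Otherwise $G\to H$ factors through the image $\overline G$ of $G$ in $\SO(4)/\{\pm1\}\cong\SO(3)\times\SO(3)$. Let $N_1$ and $N_2$ be the intersections of $\overline G$ with the two factors. Their images $H_1$ and $H_2$ are commuting normal subgroups of $H$. The finite subgroups of $\SO(3)$ are the cyclic and dihedral groups, $\A_4$, $\S_4$ and $\A_5$, and this list is closed under quotients.

If $H_1$ or $H_2$ is trivial, then $H$ is on this list. The faithful primitive actions of degree at least five are those in the statement, together with the action of $\A_5$ on five points. The last has point stabilizer $\A_4$ and is excluded.

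Otherwise $H_1$ and $H_2$ are transitive and commute, so both are regular. They are therefore minimal normal subgroups, and $H_1$ is a direct power of a simple group. Since $H_1$ is on the list and has order $n\ge5$, it is $\A_5$ or $\Z_p$ with $p\ge5$ prime. If $H_1\cong\A_5$, then $H_1\cap H_2$ is trivial and a point stabilizer in $H_1\times H_2$ is isomorphic to $\A_5$, which is excluded. If $H_1\cong\Z_p$, then $N_1$ is a cyclic group of rotations, on which every element of its normalizer acts trivially or by inversion. Since $H_1$ is its own centralizer in $\S_p$, it follows that $H$ is $\Z_p$ or $D_p$.
\end{proof}

\subsection{Proof of Theorem A}

(1) If $\S(L)$ is primitive and nontrivial, the family in Lemma~\ref{lem:top} consists of all the single components. So $\S(L)$ is $\S_n$ or is orthogonal. Every primitive group of degree at most four is on the stated list, and Theorem~\ref{thm:prim} covers the other degrees. All the listed groups occur, by Section~\ref{sec:examples}.

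(2) The two exceptional groups are primitive and are excluded by (1). The others occur by Example~\ref{ex:cyclic}.

(3) If $\S(L)$ is nonabelian and simple, then it acts faithfully on the family in Lemma~\ref{lem:top}. It is not a symmetric group, so it is a quotient of a finite subgroup of $\SO(4)$. Passing to $\SO(3)\times\SO(3)$, as in~\cite{Liv}, shows that every composition factor of such a subgroup is cyclic or $\A_5$. The group $\A_5$ occurs by Example~\ref{ex:ico}.

(4) Finite subgroups of $\SO(3)$ are generated by two elements, so those of $\SO(4)$ are generated by five. Hence there are at most $(2k)^{O(k)}$ choices of a basic group of degree $k$, rooted or not, together with a coloring and representatives $x_i$.

A group of degree $n$ in Theorem~\ref{thm:main}(c) is specified by a forest with $n$ numbered leaves, one such choice at each vertex with $k$ children, and a partition of the set of trees. A string of vertices having one child each can be replaced by one vertex labeled with a subgroup of $\{\pm1\}^2$, since $Q[Q'[P]]=(Q[Q'])[P]$ when $Q$ and $Q'$ have degree one. The forest then has $O(n)$ edges, and there are $n^{O(n)}$ possibilities in all. On the other hand, $(\Z_2)^{\lfloor n/2\rfloor}\subset\S_n$ alone has at least $2^{\lfloor n/4\rfloor^2}$ subgroups.

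(5) The split union of an unknot and a hyperbolic four-component link with group $\A_4$ realizes $\A_4\subset\S_5$. Suppose that a non-split link did so. Taking its fixed component as a root gives a member of $\calr$, by Section~\ref{sec:seifert}, whose underlying permutation group is $\A_4$. This group is primitive and is not symmetric. By Lemma~\ref{lem:top} it is a quotient of a finite subgroup of $\SO(4)$ that preserves a great circle. Such a subgroup has an abelian subgroup of index at most two, and $\A_4$ does not. \qed

\section{Questions}\label{sec:questions}

\begin{enumerate}
\item For $n\ge3$, which subgroups of $\Gamma_n$ not contained in $\overline\Gamma_n$ occur as $\Sigma(L)$? A component can lie in the fixed sphere of a reflection, and the arguments of Theorems~\ref{thm:hyproot} and~\ref{thm:flexible} do not cover that situation.

\item The group $G$ of a model need not act faithfully on $\Omega$. Is there an explicit function of $k$ that bounds the order of the smallest $G$ needed for each spherical group of degree $k$? Such a bound would turn Theorem~\ref{thm:main} into a finite enumeration for each $n$.

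\item Which of the groups in Theorem~\ref{thm:main} are realized by Brunnian links, or by alternating links? These classes were singled out in~\cite{Liv}, and our constructions give no control over either property.
\end{enumerate}

\end{document}
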